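\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mgood}{M^{\rm good}}
\newcommand{\Mbad}{M^{\rm bad}}
\newcommand{\pimax}{\pi_{\max}}

\begin{document}
\title{\bf Random walks colliding before getting caught:\\ the non-transitive case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three independent stationary copies $X,Y,Z$ of a finite, irreducible and reversible Markov chain run in continuous time at speeds $1$, $\mu\le 1$ and $\lambda$. How unlikely can it be that $X$ and $Y$ are the first pair to meet? Addario-Berry, Oliveira, Peres and Sousi answered this up to constants for transitive chains. We prove a lower bound of order $\min\{1,\mu/\lambda,\sqrt{\mu}/\lambda^{3/2}\}$ for all reversible chains, and we find the exact order of the worst case whenever two of the three speeds agree. For $\mu=1$ it is $(1+\lambda)^{-3/2}$, against $(1+\lambda)^{-1}$ for transitive chains. For $\lambda=1$ it is $\sqrt\mu$. One of our tools is that multiplying the speed of a stationary walk by $K\ge1$ changes its chance of hitting any moving target by a factor of at most $K$.
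\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J45.
\end{abstract}

\section{Introduction}

Two random walkers look for each other on a finite network while a third one, moving $\lambda$ times as fast, roams the same network. What is the chance that the two find each other before the third catches one of them? On a large complete graph the answer is of order $1/\lambda$. Can the geometry of the network make it much smaller?

Let $P$ be an irreducible and reversible transition matrix on a finite set $\Omega$, with stationary distribution $\pi$. A \emph{walk with speed $a\ge0$} is a continuous time chain with generator $aL$, where $L=P-I$. Let $X,Y,Z$ be independent stationary walks with speeds $\lambda_X,\lambda_Y,\lambda_Z$. We write $M^{V,W}=\inf\{t\ge0: V_t=W_t\}$ and
\[
\Mgood=M^{X,Y},\qquad \Mbad=M^{X,Z}\wedge M^{Y,Z}.
\]
We assume that at least one of $X$ and $Y$ moves. After exchanging them and rescaling time, we may take
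\[
\lambda_X=1,\qquad \lambda_Y=\mu\in[0,1],\qquad \lambda_Z=\lambda\in[0,\infty).
\]
Our subject is the worst case over all finite, irreducible and reversible chains,
\[
p(\mu,\lambda)=\inf_P\ \Prob(\Mgood\le\Mbad).
\]

The problem was introduced by Addario-Berry, Oliveira, Peres and Sousi~\cite{ABOPS}. For \emph{transitive} chains they proved a lower bound of order $1/(1+\lambda)$, which complete graphs attain. They also showed that $p(0,1)=0$, so some transitivity assumption is needed for that bound. They expected universal bounds to survive for certain speeds, and conjectured that $p(1,0)=1/3$.

Their proof rests on an identity in law between meeting times and hitting times, which fails without transitivity. For general reversible chains there are upper bounds on meeting times, and on hitting times of moving targets, in terms of the hitting times of states~\cite{Aldous,AldFill,Oliveira,OliveiraPeres,SousiWinkler}. These bounds do not tell us which of several collisions comes first.

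\subsection{Main results}

Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We begin with the order of $p$ when two of the three speeds coincide.

\begin{theorem}\label{thm:main}
For all $\lambda\ge0$ and $\mu\in[0,1]$,
\[
p(1,\lambda)\asymp(1+\lambda)^{-3/2},\qquad p(\mu,1)\asymp\sqrt\mu,\qquad p(\mu,\mu)\asymp1 .
\]
\end{theorem}

So geometry can lower the probability in our opening question from $\lambda^{-1}$ to $\lambda^{-3/2}$, and no further. Theorem~\ref{thm:main} is a combination of the next three statements. The first of them covers all speeds.

\begin{theorem}\label{thm:lower}
For every finite, irreducible and reversible chain, and all $\mu\in[0,1]$ and $\lambda\ge0$,
\[
\Prob(\Mgood\le\Mbad)\ \ge\ c\,\min\Big\{1,\ \frac{\mu}{\lambda},\ \frac{\sqrt\mu}{\lambda^{3/2}}\Big\},
\]
where ratios with denominator $\lambda=0$ are read as $+\infty$.
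\end{theorem}

When $Z$ has the same speed as $X$, this can be improved.

\begin{theorem}\label{thm:root}
If $\lambda=1$, then $\Prob(\Mgood\le\Mbad)\ge c\sqrt\mu$ for every such chain.
\end{theorem}

In the other direction, one family of examples gives the following.

\begin{theorem}\label{thm:upper}
If $0<\lambda\le1$, then $p(\mu,\lambda)\le C(\mu/\lambda+\sqrt\mu)$. If $\lambda\ge1$, then $p(\mu,\lambda)\le C\sqrt\mu/\lambda^{3/2}$.
\end{theorem}

Thus Theorem~\ref{thm:lower} is sharp whenever $\lambda\le\sqrt\mu$ or $\lambda\ge1/\mu$. We also learn exactly which speeds admit a universal bound:
\[
p(\mu,\lambda)>0\quad\text{if and only if}\quad \mu>0\ \text{ or }\ \lambda=0 .
\]
Two things are not settled here. Our constants are small, and we do not prove the conjectured value $1/3$ of $p(1,0)$. Nor do we find the order of $p$ in the window $\sqrt\mu\ll\lambda\ll1/\mu$, except at $\lambda=1$.

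\begin{remark}
Ties play no real role. Almost surely $\Mgood=\Mbad$ only when $X_0=Y_0=Z_0$, which has probability $\sum_x\pi(x)^3$. Also $\Prob(\Mgood\le\Mbad)\ge\sum_x\pi(x)^2$. Hence, with $\pimax=\max_x\pi(x)$,
\[
\Prob(\Mgood<\Mbad)\ge(1-\pimax)\,\Prob(\Mgood\le\Mbad).
\]
\end{remark}

Let us explain where the exponent $3/2$ comes from. Take $\mu=1$ and $\lambda$ large. Suppose that collisions can only occur in a ``core'' of stationary mass $r\ge1/\lambda$, and that two walkers who are in the core together have a fair chance of meeting before they leave. If $X$ and $Y$ are both in the core, they meet before $Z$ arrives with probability about $1/(\lambda r)$. They can get there in two ways. They both start there with probability $r^2$. Or one enters later and the other follows before $Z$ does, which has probability about $1/\lambda$. The total is about $r/\lambda+1/(\lambda^2r)$, and this is smallest at $r=\lambda^{-1/2}$.

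The proof of Theorem~\ref{thm:lower} shows that every reversible chain offers one of these two opportunities. Call a state \emph{depleted} if a walker found there has almost certainly run a serious risk of capture already. If walkers are typically caught before they reach a depleted state, we use a comparison between speeds that holds for every deterministic target (Lemma~\ref{lem:speed}) to turn collisions with $Z$ into collisions between $X$ and $Y$. If instead they typically reach a depleted state first, reversibility forces a stationary walker to be put at risk many times over (Lemma~\ref{lem:enter}). Then there are many collisions at very early times, when $Z$ is still harmless.

\section{A slow third walker}\label{sec:slow}

Here we prove Theorem~\ref{thm:lower} for $\lambda\le1$. This case is short, and its three lemmas hold for all $\lambda$ and are needed again later.

We index stationary walks by $\mathbb R$, so that their law is invariant under translations and reflections of time. Two piecewise constant paths \emph{meet during} an interval $I$ if they agree on a subinterval of $I$ of positive length. This notion is preserved by reflections. For right-continuous paths and $I=[s,t)$ it is the usual one.

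Let $m_{a,b}(t)$ be the probability that two independent stationary walks with speeds $a$ and $b$ meet during $[0,t)$. We compare these quantities through the classical energy principle for reversible chains. See \cite[Chapter~3]{AldFill} for such principles, and \cite{KPT} for a recent use with meeting times.

\begin{lemma}\label{lem:compare}
Let $t>0$ and $K\ge1$.
\begin{enumerate}
\item[\rm(i)] $m_{a,b}(Kt)\le2K\,m_{a,b}(t)$.
\item[\rm(ii)] If $a\le Ka'$ and $b\le Kb'$, then $m_{a,b}(t)\le10K\,m_{a',b'}(t)$.
\item[\rm(iii)] If $0<\mu\le1$, then $m_{1,\mu}(t)\ge\frac15\sqrt\mu\,m_{1,1}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Part (i) is a union bound over $\lceil K\rceil$ intervals. Put $\theta=1/t$, let $M$ be the meeting time of the two walks, and set $\hat m_{a,b}=\E[e^{-\theta M}]$. Another union bound gives
\begin{equation}\label{eq:laplace}
e^{-1}m_{a,b}(t)\le\hat m_{a,b}\le(1-e^{-1})^{-1}m_{a,b}(t).
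\end{equation}
The ratio of these two constants is less than $5$.

Let $(\phi_i)$ be an orthonormal basis of $L^2(\pi)$ with $L\phi_i=-\kappa_i\phi_i$, and let $k_s(x,y)=e^{sL}(x,y)/\pi(y)$. For measures $\nu,\nu'$ on $\Omega$ define
\[
G_{a,b}(\nu,\nu')=\sum_{x,y}\nu(x)\nu'(y)\int_0^\infty e^{-\theta s}k_{as}(x,y)k_{bs}(x,y)\,ds
=\sum_{i,j}\frac{\nu(\phi_i\phi_j)\,\nu'(\phi_i\phi_j)}{\theta+a\kappa_i+b\kappa_j}.
\]
This form is positive semidefinite. Let $\nu_*(x)=\E[e^{-\theta M};\text{ the first meeting is at }x]$, a measure of total mass $\hat m_{a,b}$. The expected discounted time that the pair spends at $(y,y)$ is $\pi(y)^2/\theta$. By the strong Markov property at $M$, it follows that $G_{a,b}(\nu_*,\delta_y)=1/\theta$ for every $y$. Cauchy--Schwarz now yields
\begin{equation}\label{eq:energy}
\frac1{\theta\,\hat m_{a,b}}=\min_\nu G_{a,b}(\nu,\nu),
\end{equation}
where $\nu$ ranges over probability measures. The minimum is attained at $\nu_*/\hat m_{a,b}$.

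The spectral expression shows that $\hat m_{a,b}$ increases in $a$ and in $b$. In the setting of (ii) we therefore have $m_{a,b}(t)\le5\,m_{Ka',Kb'}(t)=5\,m_{a',b'}(Kt)$, and (i) finishes the proof of (ii). For (iii), apply Cauchy--Schwarz to the integral expression and then use the spectral one:
\[
G_{1,\mu}(\nu,\nu)\le\sqrt{G_{1,1}(\nu,\nu)\,G_{\mu,\mu}(\nu,\nu)}\le\mu^{-1/2}\,G_{1,1}(\nu,\nu).
\]
Together with \eqref{eq:laplace} and \eqref{eq:energy}, this gives (iii).
\end{proof}

Until the end of Section~\ref{sec:general} we fix the chain and write
\[
\eps=\Prob(\Mgood\le\Mbad),\qquad\eta=1/100.
\]
Since $\eps\ge\pimax^2$, we may and do assume that $\pimax<\eta$. We also assume that $\mu>0$ or $\lambda=0$, as otherwise there is nothing to prove.

For $W\in\{X,Y\}$, let $d_W(w,t)$ be the probability that $W$, started at $w$, meets the stationary walk $Z$ during $[0,t)$. This is continuous and nondecreasing in $t$, and tends to $\pi(w)<\eta$ as $t\downarrow0$. Let $t_W$ be the first time at which $\max_wd_W(w,t)=\eta$. Then $t_X<\infty$, while $t_Y$ may be infinite. We set
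\[
t_*=t_X\wedge t_Y .
\]
For a time $t_*$, the walk $Z$ is unlikely to catch $X$ or $Y$, wherever they start.

\begin{lemma}\label{lem:early}
We have $m_{1,\mu}(t_*)\le2\eps$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $X',Y',Z'$ be the three walks read backwards from time $t_*$. They have the same joint law as $X,Y,Z$. Let $\tau$ be the first meeting time of $X'$ and $Y'$, so that $\Prob(\tau<t_*)=m_{1,\mu}(t_*)$. After time $\tau$ these two walks continue from a common state, and $Z'$ is still an independent stationary walk. So with conditional probability at least $1-2\eta$, the walk $Z'$ meets neither of them during $[\tau,\tau+t_*)$. In that case $X$ and $Y$ meet during $[0,t_*-\tau)$, and $Z$ meets neither of them during this interval.
\end{proof}

The time $t_W$ is defined through a single worst starting state, which may have tiny mass. The next lemma shows that it is also felt from stationarity.

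\begin{lemma}\label{lem:danger}
Let $W\in\{X,Y\}$ with $t_W<\infty$, and let $B=\{w:d_W(w,t_W)\ge\eta/4\}$. A stationary walk with speed $\lambda$ visits $B$ during $[0,t_W)$ with probability at least $\eta/4$. Consequently
\begin{equation}\label{eq:felt}
m_{\lambda_W,\lambda}(t_W)\ge c\min\{1,\lambda_W/\lambda\}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Write $t=t_W$ and start $W$ at a state $w$ with $d_W(w,t)=\eta$. Let $Z'$ be an independent copy of $Z$, and let $M$ and $M'$ be the times at which $W$ first meets $Z$ and $Z'$. Given $W$, these times are independent and identically distributed. Jensen's inequality, symmetry and the strong Markov property at $M$ give
\[
\eta^2\le\Prob(M<t,\,M'<t)\le2\,\Prob(M\le M'<t)\le2\,\E\big[d_W(W_M,t);\,M<t\big].
\]
The function $d_W(\cdot,t)$ is at most $\eta$ on $B$ and at most $\eta/4$ off $B$. So the right hand side is at most $\eta^2/2+2\eta\,\Prob(M<t,\,W_M\in B)$. Since $W_M=Z_M$, the first claim follows.

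By a time change and a union bound, a stationary walk with speed $\lambda_W$ visits $B$ during $[0,t)$ with probability at least $\frac\eta8\min\{1,\lambda_W/\lambda\}$. Having done so, it meets $Z$ within a further time $t$ with probability at least $\eta/4$. This bounds $m_{\lambda_W,\lambda}(2t)$ from below, and Lemma~\ref{lem:compare}(i) gives \eqref{eq:felt}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower} for $\lambda\le1$]
Suppose first that $t_*=t_X$. Then $m_{1,\lambda}(t_*)\ge c$ by \eqref{eq:felt}, and Lemma~\ref{lem:compare}(ii) gives $m_{1,\mu}(t_*)\ge c\min\{1,\mu/\lambda\}$. Suppose next that $t_*=t_Y$. Then $m_{\mu,\lambda}(t_*)\ge c\min\{1,\mu/\lambda\}$, and $m_{\mu,1}(t_*)\ge m_{\mu,\lambda}(t_*)/10$ because $\lambda\le1$. In both cases Lemma~\ref{lem:early} gives $\eps\ge c\min\{1,\mu/\lambda\}$.
\end{proof}

\section{Towards the general lower bound}\label{sec:towards}

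For large $\lambda$, the argument above cannot give more than $\lambda^{-2}$. It only counts collisions that happen before $Z$ is a threat anywhere. To count later collisions, we will condition on the path of one walker and measure the risk attached to that path.

\subsection{Hitting a moving target at different speeds}

For a piecewise constant path $h$ and a bounded interval $I$, let $q_a(h;I)$ be the probability that an independent stationary walk with speed $a$ meets $h$ during $I$. We use the following elementary properties without further comment.
\begin{itemize}
\item It is increasing and subadditive in $I$.
\item It is unchanged when $h$ and $I$ are translated or reflected together.
\item For $u>0$ we have $q_a\big(h(u\,\cdot);I/u\big)=q_{a/u}(h;I)$.
\item The map $t\mapsto q_a(h;[s,t))$ is left-continuous, and its jumps are at most $\pimax$.
\end{itemize}

For the heat equation, a comparison like the next one, up to constants, follows from Pierre's description of parabolic capacity by a Hilbert norm~\cite{Pierre}. We give a direct proof for reversible chains, with an explicit constant.

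\begin{lemma}\label{lem:speed}
For all $a,b>0$ and every $h$ and $I$,
\[
q_a(h;I)\le\max\Big\{\frac ab,\frac ba\Big\}\,q_b(h;I).
\]
\end{lemma}

\begin{proof}[\bf Proof]
We may take $I=[0,T)$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\pi)$, and $\cE(f,g)=-\langle Lf,g\rangle$. Fix $\beta>0$ and let $V_t(x)=\beta\mathbf 1(x=h_t)$. Solve one equation forwards in time at speed $a$, and one backwards at speed $b$:
\begin{align*}
\partial_t\psi&=aL\psi+V(1-\psi),&\psi_0&=0,\\
-\partial_t\varphi&=bL\varphi+V(1-\varphi),&\varphi_T&=0.
\end{align*}
By the Feynman--Kac formula, $\psi$ and $\varphi$ take values in $[0,1]$. Define
\[
Q_a=\langle\psi_T,1\rangle=\int_0^T\langle V,1-\psi\rangle\,dt,\qquad
Q_b=\langle\varphi_0,1\rangle=\int_0^T\langle V,1-\varphi\rangle\,dt.
\]
The same formula and reversibility give $Q_a=1-\E[e^{-\beta\ell}]$, where $\ell$ is the time that a stationary walk with speed $a$ spends on $h$ during $I$. Hence $Q_a>0$, and $Q_a\to q_a(h;I)$ as $\beta\to\infty$. The same holds for $Q_b$.

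We have
\[
\frac d{dt}\langle\psi,\varphi\rangle=-(a-b)\,\cE(\psi,\varphi)+\langle V,\varphi-\psi\rangle .
\]
Since $\langle\psi,\varphi\rangle$ vanishes at times $0$ and $T$, this gives
\begin{equation}\label{eq:cross}
Q_a-Q_b=(a-b)\int_0^T\cE(\psi,\varphi)\,dt.
\end{equation}
Testing the equation for $\psi$ against $\psi$ gives
\[
a\int_0^T\cE(\psi,\psi)\,dt\le\int_0^T\langle V,\psi(1-\psi)\rangle\,dt\le Q_a .
\]
In the same way $b\int_0^T\cE(\varphi,\varphi)\,dt\le Q_b$. Applying Cauchy--Schwarz to \eqref{eq:cross} and dividing by $\sqrt{Q_aQ_b}$, we find
\[
\Big|\sqrt{Q_a/Q_b}-\sqrt{Q_b/Q_a}\Big|\le\Big|\sqrt{a/b}-\sqrt{b/a}\Big|.
\]
Thus $Q_a/Q_b\le\max\{a/b,b/a\}$, and we let $\beta\to\infty$.
\end{proof}

\subsection{Collisions with a safe past}

For $T>0$ and $w\in\Omega$ define
\[
f_T(w)=\Prob\big(q_\lambda(X;[0,T))\le1/4\ \big|\ X_0=w\big).
\]
By reversibility, this is also the chance that a stationary copy of $X$ found at $w$ has run a risk of at most $1/4$ during the preceding $T$ units of time.

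\begin{lemma}\label{lem:safe}
Let $\delta>0$. Let $J=[0,\rho)\subset[0,T)$ be a random interval, possibly empty, such that $(Y,J)$ is independent of $(X,Z)$. Suppose that almost surely
\[
q_\lambda(Y;J)\le1/4\qquad\text{and}\qquad f_T(Y_t)\ge\delta\ \text{ for all }t\in J.
\]
Then $\E[q_1(Y;J)]\le2\eps/\delta$.
\end{lemma}

\begin{proof}[\bf Proof]
Condition on $(Y,J)$. The walk $X$ meets $Y$ during $J$ with probability $q_1(Y;J)$. On this event, let $\tau$ be the supremum of the times in $J$ at which $X=Y$. This is a stopping time for $X$ read backwards from time $\rho$. At that time the reversed walk is at a state visited by $Y$ during $J$, where $f_T\ge\delta$. By the strong Markov property, with conditional probability at least $\delta$ we have $q_\lambda(X;[\tau-T,\tau))\le1/4$, and hence $q_\lambda(X;[0,\tau))\le1/4$.

Given such paths $X$ and $Y$, the walk $Z$ meets neither of them during $[0,\tau)$ with probability at least $1/2$. Since $X$ and $Y$ do meet during $[0,\tau)$, we conclude that $\eps\ge\frac\delta2\,\E[q_1(Y;J)]$.
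\end{proof}

This already settles the case $\lambda=1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:root}]
Take $T=t_X$. By Markov's inequality, $f_T\ge1-4\eta\ge1/2$ everywhere. By \eqref{eq:felt} we have $m_{1,1}(T)\ge c$, so $m_{1,\mu}(T)\ge c\sqrt\mu$ by Lemma~\ref{lem:compare}(iii). Let
\[
\rho=\sup\{t\le T:q_1(Y;[0,t))\le1/4\},\qquad J=[0,\rho).
\]
Then $q_1(Y;J)\le1/4$. If $\rho<T$, then also $q_1(Y;J)\ge1/4-\eta$. In either case $q_1(Y;J)\ge\frac15\,q_1(Y;[0,T))$. Lemma~\ref{lem:safe} with $\delta=1/2$ gives $m_{1,\mu}(T)\le20\,\eps$.
\end{proof}

\section{The general lower bound}\label{sec:general}

We now prove Theorem~\ref{thm:lower} in the remaining case, $\lambda\ge1$ and $\mu>0$.

Let $\gamma$ be a stationary walk with speed $1$. We regard it as a trajectory that could be followed either by $X$ or, more slowly, by $Y$. The risks of capture along the piece indexed by $I$ are then
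\[
H_X(I)=q_\lambda(\gamma;I)\qquad\text{and}\qquad H_Y(I)=q_{\lambda/\mu}(\gamma;I).
\]
Put $H=H_X+H_Y$, and stop when this becomes noticeable:
\[
\sigma=\sup\{t:H([0,t))\le1/10\},\qquad S(I)=\E\big[H(I\cap[0,\sigma))\big].
\]
We have $H([0,t))\le1/10$ for all finite $t\le\sigma$. If $\sigma<\infty$, then $H([0,\sigma))\ge1/10-2\eta=2/25$. We will bound $S([0,2\lambda t_*))$ from below by a constant, and from above by a multiple of $\eps$.

\begin{lemma}\label{lem:total}
We have $S([0,2\lambda t_*))\ge c$.
\end{lemma}

\begin{proof}[\bf Proof]
Choose $W\in\{X,Y\}$ with $t_W=t_*$, and let $B$ be as in Lemma~\ref{lem:danger}. By that lemma, $\gamma$ visits $B$ during $[0,\lambda t_*)$ with probability at least $\eta/4$. When $\gamma$ starts from $w\in B$, the mean of $H_W([0,\lambda_Wt_*))$ is $d_W(w,t_*)\ge\eta/4$. Since $\lambda_W\le1\le\lambda$, we get $\E[H([0,2\lambda t_*))]\ge\eta^2/16$. Finally $H\le2$, so $H([0,t\wedge\sigma))\ge H([0,t))/25$ for every $t$.
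\end{proof}

For the upper bound we introduce the \emph{depleted set}
\[
D=D(T,\delta)=\{w:f_T(w)<\delta\}.
\]
Away from $D$, any risk that $\gamma$ accumulates comes with a chance for $X$ and $Y$ to meet first.

\begin{lemma}\label{lem:away}
Let $I=[s,s+T)$ with $s\ge0$, and let $A$ be the event that $\gamma$ avoids $D(T,\delta)$ during $I\cap[0,\sigma)$. Then
\[
\E\big[H_Y(I\cap[0,\sigma));\,A\big]\le\frac{4\lambda\,\eps}{\mu\,\delta}.
\]
If $\lambda\mu\ge1$, the same bound holds for $H_X$.
\end{lemma}

\begin{proof}[\bf Proof]
Split $I$ into $\lceil1/\mu\rceil\le2/\mu$ half-open intervals of length at most $\mu T$. Let $I'$ be one of them, with left endpoint $s'$. Realize $Y$ as $Y_t=\gamma_{s'+\mu t}$, with $X$ and $Z$ independent of $\gamma$. On the event $A$, let
\[
J=\{t\ge0:s'+\mu t\in I'\cap[0,\sigma)\}\subset[0,T).
\]
Off $A$, let $J$ be empty. Then $q_\lambda(Y;J)\le1/10$ by the definition of $\sigma$, and $Y$ avoids $D$ during $J$. On $A$ we also have $q_1(Y;J)=q_{1/\mu}(\gamma;I'\cap[0,\sigma))$. We apply Lemma~\ref{lem:safe} and sum over $I'$ to get
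\[
\E\big[q_{1/\mu}(\gamma;I\cap[0,\sigma));\,A\big]\le\frac{4\eps}{\mu\delta}.
\]
Lemma~\ref{lem:speed} gives $H_Y\le\lambda\,q_{1/\mu}(\gamma;\cdot)$. If $\lambda\mu\ge1$, it also gives $H_X\le\lambda\mu\,q_{1/\mu}(\gamma;\cdot)\le\lambda\,q_{1/\mu}(\gamma;\cdot)$.
\end{proof}

It is hard to reach $D$ without running any risk, unless early collisions are common. The following lemma makes this precise. Its proof is in Section~\ref{sec:enter}.

\begin{lemma}\label{lem:enter}
If $T\ge t_*$ and $\delta\le1/2$, then
\[
\Prob\big(\gamma\text{ visits }D(T,\delta)\text{ during }[T,2T)\cap[0,\sigma)\big)\le C\,\delta\,\frac T{t_*}\,m_{1,\lambda}(t_*).
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower} for $\lambda\ge1$]
Let $K=\max\{\lambda,1/\mu\}$. Since $1\le K\mu$ and $\lambda\le K$, Lemmas~\ref{lem:compare}(ii) and~\ref{lem:early} give
\begin{equation}\label{eq:early}
m_{1,\lambda}(t_*)\le10K\,m_{\mu,1}(t_*)\le20K\eps .
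\end{equation}

We first bound $S$ on an initial interval $[0,T)$ with $T\ge t_*$. Take $\delta=1/2$. After a visit to $D(T,1/2)$, with probability at least $1/2$ the risk $H_X$ over the next $T$ units of time exceeds $1/4$. Hence $\gamma$ visits this set during $[0,T)$ with probability at most $8\,m_{1,\lambda}(2T)$. Also $\E[H_X([0,T))]=m_{1,\lambda}(T)$ and $H_Y\le1$. Lemma~\ref{lem:away} therefore gives
\begin{equation}\label{eq:initial}
S([0,T))\le m_{1,\lambda}(T)+8\,m_{1,\lambda}(2T)+\frac{8\lambda\eps}\mu\le C\eps\Big(\frac{KT}{t_*}+\frac\lambda\mu\Big),
\end{equation}
where the last step uses Lemma~\ref{lem:compare}(i) and \eqref{eq:early}.

Suppose that $\lambda\mu\le1$, so that $K=1/\mu$. Taking $T=2\lambda t_*$ in \eqref{eq:initial} and using Lemma~\ref{lem:total}, we obtain $\eps\ge c\,\mu/\lambda$, as required.

Suppose now that $\lambda\mu\ge1$, so that $K=\lambda$. Let $T_j=2^jt_*/\mu$ for $j\ge0$. By \eqref{eq:initial},
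\[
S([0,T_0))\le C\,\frac{\lambda\eps}\mu .
\]
On $[T_j,2T_j)$ we combine Lemmas~\ref{lem:away} and~\ref{lem:enter} with \eqref{eq:early} and the bound $H\le2$. For every $\delta\le1/2$ this gives
\[
S([T_j,2T_j))\le C\,\frac{\lambda\eps}\mu\Big(\frac1\delta+2^j\delta\Big).
\]
With $\delta=2^{-1-j/2}$, the right hand side is at most $C\,2^{j/2}\lambda\eps/\mu$. To cover $[0,2\lambda t_*)$ we only need the indices $j$ with $2^j<2\lambda\mu$. Summing the geometric series and using Lemma~\ref{lem:total}, we arrive at
\[
c\le S([0,2\lambda t_*))\le C\,\frac{\lambda\eps}\mu\sqrt{\lambda\mu}.
\]
That is, $\eps\ge c\sqrt\mu/\lambda^{3/2}$.
\end{proof}

\subsection{Entering the depleted set}\label{sec:enter}

Read backwards, the event in Lemma~\ref{lem:enter} says that some visit to $D$ is followed by a long period of little risk. Each attempt at this succeeds with probability less than $\delta$, and each failed attempt costs a definite amount of risk. So it is enough to count the attempts.

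\begin{proof}[\bf Proof of Lemma~\ref{lem:enter}]
On the event in question, there is a time $t\in(T,2T)$, not a jump time, with $\gamma_t\in D$ and $H_X([t-T,t))\le1/10$. Reflecting time by $t\mapsto2T-t$, we see that it suffices to bound the probability of
\[
F=\big\{\exists\,s\in[0,T):\ \gamma_s\in D\ \text{ and }\ H_X([s,s+T))\le1/10\big\}.
\]
Put $\beta_0=0$ and define stopping times
\[
\alpha_k=\inf\{t\ge\beta_{k-1}:\gamma_t\in D\},\qquad\beta_k=\sup\{t:H_X([\alpha_k,t))\le1/10\}.
\]
We call the disjoint intervals $[\alpha_k,\beta_k)$ \emph{trials}. On every bounded part of a trial $H_X$ is at most $1/10$. On a whole trial with $\beta_k<\infty$ it is at least $1/10-\eta=0.09$.

Let $N=\#\{k\ge1:\beta_k\le2T\}$. We claim that
\begin{equation}\label{eq:trials}
\E[N]\le C\,\frac T{t_*}\,m_{1,\lambda}(t_*).
\end{equation}
Cover $[0,2T)$ by at most $3T/t_*$ consecutive half-open blocks of length $t_*$. On each block, $H_X$ has mean $m_{1,\lambda}(t_*)$.

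First consider the trials counted by $N$ that do not lie inside a single block. Each block intersects at most two of them. By subadditivity, $0.09$ times their number is at most twice the sum of $H_X$ over all blocks.

Next consider trials inside a given block. By Markov's inequality, there is at least one with probability at most $m_{1,\lambda}(t_*)/0.09$. When such a trial ends, the conditional probability that the block contains another one is at most $\max_wd_X(w,t_*)/0.09\le1/9$. So their expected number is at most $C\,m_{1,\lambda}(t_*)$. This proves \eqref{eq:trials}. In particular, only finitely many trials begin before time $T$.

Call trial $k$ \emph{successful} if $H_X([\alpha_k,\alpha_k+T))\le1/4$. Given the past up to $\alpha_k$, this has probability $f_T(\gamma_{\alpha_k})<\delta\le1/2$. An unsuccessful trial with $\alpha_k<T$ has $\beta_k\le2T$. Hence the expected number of trials with $\alpha_k<T$ is at most $2\E[N]$, and the expected number of successful ones among them is at most $2\delta\,\E[N]$.

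Finally, suppose that $F$ holds, with $s$ as in its definition. Since $\gamma_s\in D$, the time $s$ lies in some trial $[\alpha_k,\beta_k)$, and $\alpha_k<T$. Moreover
\[
H_X([\alpha_k,\alpha_k+T))\le H_X([\alpha_k,s))+H_X([s,s+T))\le1/5,
\]
so this trial is successful. Therefore $\Prob(F)\le2\delta\,\E[N]$, and \eqref{eq:trials} completes the proof.
\end{proof}

\section{Sharpness of the lower bounds}\label{sec:sharp}

It remains to prove Theorem~\ref{thm:upper}. As in the non-transitive example of~\cite{ABOPS}, one part of the space carries most of the mass and a different part hosts the collisions. Here we tune the mass of the second part, and we make collisions inside it take as long as a typical visit.

Fix $r\in(0,1/2]$. The state space consists of two sets, Core and Dust, with $n$ states each. The measure $\pi$ is uniform on each set and gives total mass $r$ to Core. A walk with speed $1$ is \emph{refreshed} at rate $1$, which means that its position is resampled from $\pi$. In addition, while it is in Core, it jumps to a uniform state of Core at rate $n$. This chain is irreducible and reversible. Dividing all rates by $n+1$ puts it in the form $P-I$, and does not affect the order of the collisions.

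\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
For $W\in\{X,Y,Z\}$, let $\xi^W_t$ be the indicator that $W_t\in\text{Core}$. These are independent stationary two-state chains: $\xi^W$ is resampled from the Bernoulli$(r)$ law at rate $\lambda_W$. While the walkers are at distinct states, the fast jumps make a pair $V,W$ meet at rate
\begin{equation}\label{eq:rates}
(\lambda_V+\lambda_W)\,\xi^V_t\,\xi^W_t .
\end{equation}
A meeting at time $0$, or at any given refresh, has probability $O(1/n)$. So as $n\to\infty$, $\Prob(\Mgood\le\Mbad)$ converges to its value $p_r$ in the model where meetings occur only at the rates \eqref{eq:rates}. In particular $p(\mu,\lambda)\le p_r$.

Let $R$ be the time of the first meeting in this model. Given the indicators, $\Prob(R>t)$ is unchanged by reflecting the interval $[0,t]$. Therefore
\begin{equation}\label{eq:pr}
p_r=(1+\mu)\int_0^\infty\Prob(\xi^X_t=\xi^Y_t=1,\ R>t)\,dt\le2r^2\,\E\big[R\ \big|\ \xi^X_0=\xi^Y_0=1\big].
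\end{equation}

Let $U$ be the faster of $X$ and $Z$, with speed $a=\max\{1,\lambda\}$. Let $V$ be the other one, with speed $b=\min\{1,\lambda\}>0$. If $\lambda=1$, either choice will do. Say that $U$ \emph{strikes} at rate $a\,\xi^U_t$. By \eqref{eq:rates}, $R$ is stochastically at most the time $R'$ of the first strike at which $\xi^V=1$ or $\xi^Y=1$.

Let $\kappa$ be the time of the first strike. From $\xi^U=0$ it takes a mean time $1/(ar)$ to reach $\xi^U=1$. From there, a strike and a refresh are equally likely to come first. Hence, from any initial state,
\[
\E[\kappa]\le s:=\frac3{ar},\qquad\E[\kappa^2]\le2s^2,
\]
where the second bound follows from the first and the Markov property.

To bound $R'$ from an arbitrary initial state, wait until $\xi^V=1$, and then until $V$ is next refreshed. The two stages together have mean duration at most $2/(br)$. A strike occurs in the second stage with probability at least
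\[
\frac{ar}{ar+b}\cdot\frac a{2a+b}\ge\frac1{3+bs}.
\]
Repeating this procedure shows that $\E[R']\le\frac2{br}(3+bs)$ from every initial state.

Now start from $\xi^X=\xi^Y=1$. Then $R'=\kappa$ unless $Y$ is refreshed before $\kappa$, which has probability at most $\mu s$. If $V=X$, then $X$ must also be refreshed before $\kappa$, and both refreshes happen with probability at most $\mu\,\E[\kappa^2]\le2\mu s^2$. Inserting these bounds in \eqref{eq:pr} gives
\begin{align*}
p_r&\le2r^2\Big(s+\mu s\cdot\frac2{\lambda r}(3+\lambda s)\Big)=6r+\frac{36\mu}\lambda+\frac{36\mu}r&&\text{if }\lambda\le1,\\
p_r&\le2r^2\Big(s+\mu\min\{s,2s^2\}\cdot\frac2r(3+s)\Big)\le\frac{6r}\lambda+\frac{252\,\mu}{\lambda^2r}&&\text{if }\lambda\ge1.
\end{align*}
Take $r=\frac12\sqrt\mu$ in the first case and $r=\frac12\sqrt{\mu/\lambda}$ in the second. If $\mu=0$, let $r\downarrow0$ instead.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
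Theorem~\ref{thm:lower} gives the lower bounds on $p(1,\lambda)$ and $p(\mu,\mu)$, and Theorem~\ref{thm:root} gives the one on $p(\mu,1)$. The upper bounds follow from Theorem~\ref{thm:upper} and the trivial bound $p\le1$.
\end{proof}

\end{document}
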